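# Baer splitting for stable torsion theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeleri Hügel, Bazzoni and Herbera proved that a module $B$ over a commutative domain is projective if $\operatorname{Ext}^1(B,T)=0$ for all torsion modules $T$. We give a necessary and sufficient condition for the corresponding statement in three settings: all hereditary torsion theories over commutative noetherian rings, the Goldie torsion theory over all commutative rings, and all stable torsion theories over commutative rings of cardinality less than $\aleph_\omega$. Over a noetherian ring of any Krull dimension we determine the Baer modules of every hereditary torsion theory. In particular, direct sums of artinian modules already test projectivity. We also settle the classical problem for noetherian rings, for rings with perfect total quotient ring, and for prime PI rings, Weyl algebras and enveloping algebras.

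## 1. Introduction

For a class $\mathcal T$ of modules, call $B$ a *$\mathcal T$-Baer module* if $\operatorname{Ext}^1_R(B,T)=0$ for all $T\in\mathcal T$. A module is *torsion* if each of its elements is killed by a regular element, that is, a non-zero-divisor. A *Baer module* is one that is Baer for the class of torsion modules. For commutative $R$, we write $Q$ for the total quotient ring.

### Previous results

* Baer modules over commutative domains are projective [ABH, Theorem 3.4]. The proof uses the reduction to countably generated modules in [EFS].
* Zhang and Kim [ZK] extended this to commutative rings with $Q$ semisimple, and note that this is also contained in [GT, Theorem 14.39]. They conjectured the converse. They also raised the problem of deciding, for a given torsion theory, when all its Baer modules are projective.
* Zhang and Dai [ZD] disproved that conjecture. They showed that Baer modules are projective over $D[\varepsilon]/(\varepsilon^2)$, for $D$ a Dedekind domain that is not a field. They proved the same for *countable* commutative rings satisfying both of the following conditions.
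  * **(RC)** For each finitely generated ideal $J$ there is an ideal $K$ such that $J\cap K=0$ and $J\oplus K$ contains a regular element.
  * **(PE)** The map $R\to\prod_{s\text{ regular}}R/sR$ is a pure monomorphism.
* For more general torsion classes, [AHT, Theorem 1] gives a reduction to countably generated modules, assuming finite projective or injective dimensions.

### New results

A *hereditary torsion class* is a class closed under submodules, quotients, extensions and direct sums. It is *stable* if it is also closed under injective envelopes. Over a commutative noetherian ring every hereditary torsion class is stable [St, Chapter VII]. Write $\Sigma M=E(M)/M$.

**Theorem A.** *Let $R$ be a commutative ring and $\mathcal T$ a stable hereditary torsion class. Assume one of the following:*

* *(a) $R$ is noetherian;*
* *(b) there is $n$ such that $\Sigma^nM\in\mathcal T$ for every module $M$;*
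* *(c) every flat $R$-module has finite projective dimension.*

*Then every $\mathcal T$-Baer module is projective if and only if the simple modules not in $\mathcal T$ are projective and, up to isomorphism, finite in number.*

Condition (c) holds whenever $|R|<\aleph_\omega$ [GJ]. The theorem of [ABH] is the case of a domain and its torsion modules, where (b) holds with $n=1$.

Recall that a module is *singular* if the annihilator of each element is essential. Over a domain, singular means torsion. Over any ring, the extensions of singular modules by singular modules form the Goldie torsion class, which is stable and contains every $\Sigma M$ [St, Chapter VI]. A simple module lies outside this class exactly when it is projective. So Theorem A(b) gives an extension of [ABH] to all commutative rings.

**Corollary.** *Let $R$ be any commutative ring. The following are equivalent:*

1. *every $B$ with $\operatorname{Ext}^1_R(B,T)=0$ for all singular $T$ is projective;*
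2. *only finitely many direct factors of $R$ are fields.*

For noetherian rings we determine the Baer modules even when they are not all projective.

**Theorem B.** *Let $R$ be a commutative noetherian ring, possibly of infinite Krull dimension. Let $X$ be a set of maximal ideals and $A=\prod_{\mathfrak m\in X}R_{\mathfrak m}$. For a module $B$ the following are equivalent:*

1. *$\operatorname{Ext}^1_R(B,T)=0$ for every direct sum $T$ of artinian modules with support in $X$;*
2. *$B\otimes_RA$ is a projective $A$-module;*
3. *$\operatorname{Ext}^1_R(B,T)=0$ for every $T$ such that $T_{\mathfrak m}=0$ for all maximal ideals $\mathfrak m\notin X$.*

*In particular, $B$ is projective if and only if $\operatorname{Ext}^1_R(B,T)=0$ for every direct sum $T$ of artinian modules.*

Any hereditary torsion class $\mathcal T$ lies between the classes in (1) and (3) for $X=\{\mathfrak m:R/\mathfrak m\in\mathcal T\}$. Hence (2) describes its Baer modules. For noetherian domains of dimension at least two, the last assertion reaches the conclusion of [ABH] using only modules supported at closed points.

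**Theorem C.** *Let $R$ be a commutative ring.*

1. *Suppose that $R$ is noetherian or that $Q$ is perfect. Then every Baer module is projective if and only if every maximal ideal consisting of zero-divisors is a direct summand of $R$.*
2. *If $Q$ is hereditary and (PE) holds, then every Baer module is projective.*

Part (1) replaces the conjecture of [ZK] by an exact criterion for these rings. It contains the theorem of [ZK] and the noetherian examples of [ZD].

Part (2) contains the countable criterion of [ZD]. Indeed, (RC) makes $Q$ von Neumann regular, and countable von Neumann regular rings are hereditary. Example 6.1 shows that (RC) and (PE) alone do not suffice.

**Theorem D.** *Baer right modules are projective over each of the following rings:*

1. *a prime ring satisfying a polynomial identity;*
2. *a prime algebra $R$ over a field $k$ with an exhaustive filtration $k=R_0\subseteq R_1\subseteq\cdots$ such that $\operatorname{gr}R$ is a finitely generated commutative $k$-algebra.*

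Class (2) includes the Weyl algebras, the enveloping algebras of finite-dimensional Lie algebras, and their prime quotients.

### Method

Section 2 treats modules of finite projective dimension over any ring. It is a streamlined form of the methods of [EFS], [BH] and [ABH], and is proved in full.

The main new difficulty is in Theorem B, where no bound on projective dimension is available in advance. We first treat the maximal ideals of each height separately. We then combine the resulting countably many contracting homotopies to obtain projective dimension at most one.

I do not know whether Theorem A holds without (a)–(c). I do not claim a classification for classical torsion over all commutative rings.

## 2. A splitting criterion

In this section $R$ is any ring, and modules are right modules unless stated otherwise.

A *based complex* is a complex $F=(\cdots\to F_1\to F_0)$ of free modules with chosen bases. Let $Z$ be the disjoint union of the bases. For $U\subseteq Z$, let $F(U)$ be the span of $U$. Call $U$ *closed* if $F(U)$ is a subcomplex. For closed sets $U\subseteq V$, put $F(V/U)=F(V)/F(U)$; this is a based complex with basis $V\setminus U$. A *filtration* is a continuous increasing chain $(U_\alpha)$ of closed sets from $\varnothing$ to $Z$.

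Every element of $Z$ lies in a countable closed set, and unions of closed sets are closed. So there is a filtration with all $U_{\alpha+1}\setminus U_\alpha$ countable. Suppose we are also given countably many ring maps $R\to A_n$ and $A_n$-linear endomorphisms $h^{(n)}$ of $F\otimes_R A_n$. By the same argument, we may require every $F(U_\alpha)\otimes A_n$ to be $h^{(n)}$-invariant.

Write $H^i(F,M)=H^i\operatorname{Hom}_R(F,M)$. The following is Eklof's lemma for complexes.

**Lemma 2.1.** *Let $i\ge1$ and let $(U_\alpha)$ be a filtration. If $H^i(F(U_{\alpha+1}/U_\alpha),M)=0$ for all $\alpha$, then $H^i(F,M)=0$.*

*Proof.* Given a cocycle $\varphi:F_i\to M$, we construct compatible maps $\psi_\alpha:F_{i-1}(U_\alpha)\to M$ with $\psi_\alpha d=\varphi$ on $F_i(U_\alpha)$. At limits, take unions.

At a successor, extend $\psi_\alpha$ by zero on the new basis elements to a map $\psi'$. Then $\varphi-\psi'd$ induces a cocycle on $F(U_{\alpha+1}/U_\alpha)$, so it equals $\chi d$ for some $\chi$ vanishing on $F_{i-1}(U_\alpha)$. Put $\psi_{\alpha+1}=\psi'+\chi$. ∎

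A two-term complex $F=(F_1\xrightarrow{f}F_0)$ is *split* if $f$ has a left inverse. Equivalently, $H^1(F,M)=0$ for all $M$. Two-term based complexes have the following properties.

* **(S1)** If $H^1(F,M)=0$ and $U$ is closed, then $H^1(F(U),M)=0$. This holds because maps on $F_1(U)$ extend to $F_1$.
* **(S2)** If $g$ is a left inverse of $f$, and $U$ is closed with $F(U)$ invariant under $g$, then $F(Z/U)$ is split.
* **(S3)** If $F(V/U)$ is split, every left inverse of $f$ on $F(U)$ extends to one on $F(V)$. This is the successor step above, with $\varphi$ the identity of $F_1(V)$.

Call a class $\mathcal S$ of modules *separating* if, for every finitely presented left module $G$ and every $0\ne g\in G$, there are $T\in\mathcal S$ and $t\in T$ with $t\otimes g\neq0$ in $T\otimes_RG$.

We use this property as follows. Let $a$ be an $r\times l$ matrix over $R$, and let $c\in R^l$ be a row. If $\mathcal S$ is separating, then:

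$$
\text{if } ua=tc \text{ has a solution } u\in T^r \text{ for all } t\in T\in\mathcal S,\text{ then } ua=c\text{ has a solution } u\in R^r. \tag{2.1}
$$

To see this, take $G=R^l/R^ra$ and let $g$ be the class of $c$.

**Proposition 2.2.** *Let $\mathcal S$ be separating and closed under direct sums. Let $F=(F_1\xrightarrow fF_0)$ be a based complex with $H^1(F,T)=0$ for all $T\in\mathcal S$. Then $F$ is split.*

*Proof.* Call a two-term complex *good* if it satisfies this vanishing hypothesis. We use induction on $\kappa=|Z|$.

**Countable case.** After adding the identity map of $R^{(\mathbb N)}$, we may assume that $F_1$ and $F_0$ have infinite bases $x_1,x_2,\dots$ and $y_1,y_2,\dots$. Call a pair $(k,n)$ *solvable* if for all $t\in T\in\mathcal S$ there is $\psi:F_0\to T$ with

$$
\psi(y_i)=0\quad(i\le n),\qquad \psi f(x_j)=\delta_{jk}t\quad(j\geq 1). \tag{2.2}
$$

Every pair $(k,0)$ is solvable, since $F$ is good.

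For fixed $n$, the pair $(k,n)$ is solvable for all but finitely many $k$. Otherwise choose counterexamples $t_k\in T_k$ for $k$ in an infinite set $K$. Define $\varphi:F_1\to\bigoplus_{k\in K}T_k$ by $\varphi(x_k)=t_k$ for $k\in K$, and $\varphi(x_k)=0$ otherwise. Write $\varphi=\psi f$. Some $k\in K$ lies outside the supports of $\psi(y_1),\dots,\psi(y_n)$. The $k$-th component of $\psi$ then satisfies (2.2) for $t_k$, a contradiction.

So there are integers $n(k)\to\infty$ with $(k,n(k))$ solvable. For each $k$, apply (2.1) to the finitely many equations of (2.2) with $i\le n(k)$ and $j\le k$. We obtain $g_k:F_0\to R$ with

$$
g_k(y_i)=0\quad(i\le n(k)),\qquad g_kf(x_j)=\delta_{jk}\quad(j\le k).
$$

Since $n(k)\to\infty$, the formula $g(y)=\sum_kx_kg_k(y)$ defines a map $F_0\to F_1$. We have $gf(x_j)\in x_j+\sum_{k<j}x_kR$. Thus $gf$ is unitriangular, hence invertible, and $F$ is split.

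From now on $\kappa$ is uncountable. By (S1) and induction, $F(U)$ is split for every closed $U$ with $|U|<\kappa$.

**Regular case.** Choose a filtration $(U_\alpha)_{\alpha\le\kappa}$ with $|U_\alpha|<\kappa$ for $\alpha<\kappa$. Let $E$ be the set of $\alpha<\kappa$ such that $F(U_\beta/U_\alpha)$ is not good for some $\beta$ with $\alpha<\beta<\kappa$. By (S1), any larger $\beta$ is then also a witness. After passing to a closed unbounded set of indices, we may assume that $\beta=\alpha+1$ is a witness for each $\alpha\in E$.

For $\alpha\in E$, choose $T_\alpha\in\mathcal S$ and a map $\varphi_\alpha:F_1(U_{\alpha+1}/U_\alpha)\to T_\alpha$ that does not factor through the differential. Define $\varphi:F_1\to\bigoplus_{\alpha\in E}T_\alpha$ on the basis elements in $U_{\alpha+1}\setminus U_\alpha$ by $\varphi_\alpha$ if $\alpha\in E$, and by zero otherwise. Write $\varphi=\psi f$. The set

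$$
D=\Big\{\alpha<\kappa:\ \psi(F_0(U_\alpha))\subseteq\bigoplus_{\beta\in E,\ \beta<\alpha}T_\beta\Big\}
$$

is closed and unbounded, and contains $0$.

If $\alpha\in D\cap E$, the $\alpha$-th component of $\psi$ vanishes on $F_0(U_\alpha)$ and induces a factorization of $\varphi_\alpha$. Hence $D\cap E=\varnothing$. For $\alpha<\beta$ in $D$, the complex $F(U_\beta/U_\alpha)$ is therefore good, and so split by induction. By Lemma 2.1, $F$ is split.

**Singular case.** We follow the standard proof of Shelah's singular compactness theorem; see [EM, IV.3].

For an infinite cardinal $\lambda<\kappa$, call a closed set $U$ *$\lambda$-strong* if $|U|\le\lambda$ and $F(V/U)$ is split for every closed $V\supseteq U$ with $|V|\le\lambda$.

Every subset of $Z$ of size at most $\lambda$ lies in a $\lambda$-strong set. Otherwise we could build a continuous chain $(V_\alpha)_{\alpha<\lambda^+}$ of closed sets of size at most $\lambda$ with no $F(V_{\alpha+1}/V_\alpha)$ split. Its union $V$ has size at most $\lambda^+<\kappa$, so $f$ has a left inverse $g$ on $F(V)$. Some $F(V_\alpha)$ is $g$-invariant. By (S2) and (S1), $F(V_{\alpha+1}/V_\alpha)$ is then split, a contradiction.

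Let $\mu=\operatorname{cf}\kappa$. Choose a continuous increasing sequence of cardinals $(\lambda_i)_{i<\mu}$ below $\kappa$, with supremum $\kappa$ and $\lambda_0\ge\mu$. Write $Z=\bigcup_{i<\mu}Z_i$ with $0<|Z_i|\le\lambda_i$.

By recursion on $n<\omega$, choose for all $i<\mu$ a $\lambda_i$-strong set $U_i^n\supseteq Z_i$, a surjection $e_i^n:\lambda_i\to U_i^n$, and a left inverse $g_i^n$ of $f$ on $F(U_i^n)$. We require that $U_i^{n+1}$ contain:

1. $U_j^n$ for all $j\le i$;
2. $e_j^n(\xi)$ for all $j>i$ and $\xi<\lambda_i$;
3. the support of $g_{i+1}^n(y)$ for each basis element $y$ of $F_0$ in $U_i^n\cap U_{i+1}^n$.

These requirements involve at most $\lambda_i$ elements, so they can be met. By (S3), we can also make $g_i^{n+1}$ extend $g_i^n$.

Put $U_i=\bigcup_nU_i^n$ and $g_i=\bigcup_ng_i^n$. The chain $(U_i)$ has union $Z$. It is increasing by (1) and continuous by (2). By (3), $F(U_i)$ is $g_{i+1}$-invariant, so $F(U_{i+1}/U_i)$ is split by (S2). Since $F(U_0)$ is also split, Lemma 2.1 finishes the proof. ∎

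**Corollary 2.3.** *Let $\mathcal S$ be separating and closed under direct sums. If $\operatorname{pd}B<\infty$ and $\operatorname{Ext}^i_R(B,T)=0$ for all $i\ge1$ and $T\in\mathcal S$, then $B$ is projective.*

*Proof.* Suppose $\operatorname{pd}B=d\ge1$. A $(d-1)$-st syzygy of $B$ has projective dimension one. By Eilenberg's trick it has a free resolution of length one. This resolution splits by Proposition 2.2, a contradiction. ∎

## 3. Three lemmas over commutative rings

**Lemma 3.1.** *Let $R$ be commutative, and let $\mathcal S$ contain all submodules of $E(R/\mathfrak m)^r$, for all maximal ideals $\mathfrak m$ and all finite $r$. Then $\mathcal S$ is separating.*

*Proof.* Let $G$ be generated by $r$ elements, and let $0\ne g\in G$. Choose a maximal ideal $\mathfrak m\supseteq\operatorname{Ann}g$. The surjection $Rg\to R/\mathfrak m$ extends to a map $h:G\to E(R/\mathfrak m)$ with $h(g)\ne0$.

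Put $I=\operatorname{Ann}h(G)$. Then $R/I$ embeds in $E(R/\mathfrak m)^r$. Also $g\notin IG$, so $1\otimes g\neq0$ in $R/I\otimes G$. ∎

**Lemma 3.2.** *Let $R$ be commutative and $\mathfrak m$ a maximal ideal. If $\operatorname{Ext}^1_R(B,T)=0$ for all submodules $T$ of finite powers of $E=E(R/\mathfrak m)$, then $B_{\mathfrak m}$ is flat.*

*Proof.* For finitely generated $G$, the module $\operatorname{Hom}(G,E)$ embeds in a finite power of $E$. Hence

$$
\operatorname{Hom}(\operatorname{Tor}_1(B,G),E)\cong\operatorname{Ext}^1(B,\operatorname{Hom}(G,E))=0.
$$

This means that $\operatorname{Tor}_1(B,G)_{\mathfrak m}=0$. ∎

The third lemma is a local variant of the Raynaud–Gruson bound on the projective dimension of flat modules [RG]. Its proof follows an idea of Nakamura and Yoshino [NY].

Let $R$ be commutative noetherian. We work in the derived category, with cohomological grading. Write $k(\mathfrak p)$ for the residue field at $\mathfrak p$, and put

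$$
\operatorname{supp}M=\{\mathfrak p:k(\mathfrak p)\otimes^{\mathbf L}_RM\ne0\}.
$$

For $\mathbf a=(a_1,\dots,a_r)$, let $K(\mathbf a)$ be the Koszul complex, in degrees $-r,\dots,0$. Put $\mathbf a^j=(a_1^j,\dots,a_r^j)$. We use three standard facts.

* **(D1)** A complex with bounded cohomology and empty support is zero [Fx].
* **(D2)** The derived completion map $M\to\operatorname{holim}_j\,(K(\mathbf a^j)\otimes M)$ becomes an isomorphism after applying $K(\mathbf a)\otimes-$. See [GM], or [SP, More on Algebra, "Derived Completion"].
* **(D3)** If all $a_i$ lie in a prime $\mathfrak q$ and $K(\mathbf a)\otimes M=0$, then $\mathfrak q\notin\operatorname{supp}M$. Indeed, $k(\mathfrak q)\otimes K(\mathbf a)$ is a nonzero sum of shifts of $k(\mathfrak q)$.

**Lemma 3.3.** *Let $R$ be commutative noetherian. Let $W$ be a set of primes of height at most $n$, closed under passing to smaller primes. Suppose that $B_{\mathfrak p}$ is flat for all $\mathfrak p\in W$. Let $M$ be a complex with bounded cohomology, with $H^{>0}(M)=0$ and $\operatorname{supp}M\subseteq W$. Then $\operatorname{Ext}^i_R(B,M)=0$ for $i>2n+1$.*

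*Proof.* We use induction on $n\ge-1$. For $n=-1$, (D1) gives $M=0$. Let $n\ge0$, and let the cohomology of $M$ lie in degrees $[-b,0]$.

For each $\mathfrak p\in W$ of height $n$, choose $a_1,\dots,a_n\in\mathfrak p$ forming a system of parameters $\mathbf a$ of $R_{\mathfrak p}$. Put

$$
L^{\mathfrak p}=\operatorname{holim}_j\,(K(\mathbf a^j)\otimes M_{\mathfrak p}).
$$

This is a complex of $R_{\mathfrak p}$-modules with cohomology in degrees $[-b-n,1]$.

Each cohomology module $H$ of $K(\mathbf a^j)\otimes M_{\mathfrak p}$ is a module over the artinian ring $S=R_{\mathfrak p}/(\mathbf a^j)$. Since $B_{\mathfrak p}$ is flat and flat $S$-modules are projective,

$$
\operatorname{Ext}^i_R(B,H)=\operatorname{Ext}^i_S(B\otimes S,H)=0\qquad(i>0).
$$

Hence $\operatorname{Ext}^i_R(B,K(\mathbf a^j)\otimes M_{\mathfrak p})=0$ for $i>0$. It follows that $\operatorname{Ext}^i_R(B,L^{\mathfrak p})=0$ for $i>1$.

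Put $L=\prod_{\mathfrak p}L^{\mathfrak p}$, and complete the natural map $M\to L$ to a triangle $M'\to M\to L\to M'[1]$. The complex $M'$ has bounded cohomology, in degrees at most $2$. We claim that

$$
\operatorname{supp}M'\subseteq W':=\{\mathfrak p\in W:\operatorname{ht}\mathfrak p<n\}.
$$

Let $\mathfrak q\notin W'$, and let $K$ be the Koszul complex on generators of $\mathfrak q$. For every index $\mathfrak p\ne\mathfrak q$ of the product we have $\mathfrak q\not\subseteq\mathfrak p$, so $K\otimes L^{\mathfrak p}=0$. Tensoring with $K$ commutes with products. By (D3), $\mathfrak q$ is not in the support of $\prod_{\mathfrak p\neq\mathfrak q}L^{\mathfrak p}$. There are two cases.

* If $\mathfrak q\notin W$, then $\mathfrak q$ lies in neither $\operatorname{supp}M$ nor $\operatorname{supp}L$.
* If $\mathfrak q\in W$, then $\mathfrak q$ has height $n$. Both maps $M\to M_{\mathfrak q}\to L^{\mathfrak q}$ become isomorphisms after applying $k(\mathfrak q)\otimes^{\mathbf L}-$. For the second map, use (D2) and apply (D3) to its cone.

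In both cases $\mathfrak q\notin\operatorname{supp}M'$, which proves the claim.

Induction applied to $W'$ and $M'[2]$ gives $\operatorname{Ext}^i(B,M')=0$ for $i>2n+1$. Since $\operatorname{Ext}^i(B,L)=0$ for $i>1$, the triangle gives the result. ∎

## 4. Proof of Theorem B

For $Y\subseteq X$, put $A_Y=\prod_{\mathfrak m\in Y}R_{\mathfrak m}$. Since $R$ is noetherian, $A_Y$ is flat over $R$, and $M\otimes A_Y=\prod_{\mathfrak m\in Y}M_{\mathfrak m}$ for finitely generated $M$. This has two consequences for an arbitrary module $M$.

* **(F1)** $M\otimes A_Y=0$ if and only if $M_{\mathfrak m}=0$ for all $\mathfrak m\in Y$. In particular, $\mathfrak pA_Y=A_Y$ for every prime $\mathfrak p$ not contained in a member of $Y$.
* **(F2)** If $M_{\mathfrak m}$ is flat for all $\mathfrak m\in Y$, then $M\otimes A_Y$ is flat over $A_Y$.

For (F1), pass to finitely generated submodules. For (F2), let $\mathfrak P$ be a prime of $A_Y$, with contraction $\mathfrak p$ in $R$. By (F1), $\mathfrak p$ lies in a member of $Y$. So $(M\otimes A_Y)_{\mathfrak P}=M_{\mathfrak p}\otimes_{R_{\mathfrak p}}(A_Y)_{\mathfrak P}$ is flat.

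Fix a based free resolution $F$ of $B$. The implication (3)⇒(1) is clear.

### (1)⇒(2)

Let $T=\bigoplus T_j$, with each $T_j$ artinian and supported in $X$. Each $E(T_j)$ is artinian and supported in $X$, and $\bigoplus E(T_j)$ is injective. The quotient $\bigoplus E(T_j)/T_j$ has the same form as $T$. Dimension shifting therefore gives

$$
\operatorname{Ext}^i_R(B,T)=0\qquad\text{for all } i\ge1 \text{ and all such } T. \tag{4.1}
$$

By Lemma 3.2, $B_{\mathfrak m}$ is flat for all $\mathfrak m\in X$.

**Step 1. If $Y\subseteq X$ and $B\otimes A_Y$ has finite projective dimension over $A_Y$, then it is projective.**

Let $\mathcal S$ be the class of direct sums of modules $R/\mathfrak m^j$, with $\mathfrak m\in Y$ and $j\ge1$. We regard $R/\mathfrak m^j$ as an $A_Y$-module through the projection $A_Y\to R_{\mathfrak m}$.

A finitely presented $A_Y$-module $G$ equals $\prod_{\mathfrak m\in Y}(G\otimes_{A_Y}R_{\mathfrak m})$, and each factor is finitely generated over $R_{\mathfrak m}$. By Krull's intersection theorem, every nonzero element of $G$ has nonzero image in some $G\otimes_{A_Y}R/\mathfrak m^j$. So $\mathcal S$ is separating over $A_Y$.

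For $T\in\mathcal S$ and $i\ge1$, flatness of $A_Y$ and (4.1) give

$$
\operatorname{Ext}^i_{A_Y}(B\otimes A_Y,T)=\operatorname{Ext}^i_R(B,T)=0.
$$

Now apply Corollary 2.3 over $A_Y$.

**Step 2. Let $X_n=\{\mathfrak m\in X:\operatorname{ht}\mathfrak m=n\}$ and $A_n=A_{X_n}$. Then $B\otimes A_n$ is projective over $A_n$.**

Let $W$ be the set of primes contained in a member of $X_n$. If $M$ is an $A_n$-module and $\mathfrak q\notin W$, then (F1) gives

$$
k(\mathfrak q)\otimes_R^{\mathbf L}M=(k(\mathfrak q)\otimes_RA_n)\otimes^{\mathbf L}_{A_n}M=0.
$$

By Lemma 3.3, $\operatorname{Ext}^i_{A_n}(B\otimes A_n,M)=\operatorname{Ext}_R^i(B,M)=0$ for $i>2n+1$. So Step 1 applies.

**Step 3. We have $\operatorname{pd}_A(B\otimes A)\le1$.**

By Step 2, $F\otimes A_n$ is a free resolution of a projective module. It therefore has an $A_n$-linear endomorphism $h^{(n)}$, raising degrees by one, such that

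$$
dh^{(n)}+h^{(n)}d=\mathrm{id}\quad\text{in all positive degrees}. \tag{4.2}
$$

There are only countably many $n$. Hence there is a filtration $(U_\alpha)$, with countable successive differences, that is invariant under all the $h^{(n)}$ simultaneously. Let $C=F(U_{\alpha+1}/U_\alpha)$. Each $C\otimes A_n$ inherits the identity (4.2).

Every $\mathfrak m\in X$ has finite height, so $R_{\mathfrak m}$ is a direct factor of some $A_n$. Thus $C_{\mathfrak m}$ carries a homotopy $h$ satisfying (4.2), and is exact in positive degrees. In degree one, (4.2) gives $d_1hd_1=d_1$. So the image of $d_1$ is a direct summand of $(C_0)_{\mathfrak m}$, and $H_0(C)_{\mathfrak m}$ is projective.

By (F1) and (F2), $C\otimes A$ is a free resolution of the flat $A$-module $H_0(C)\otimes A$. This module is countably presented. Countably presented flat modules have projective dimension at most one [Je]; see also [ABH, Proposition 3.1]. Hence $H^2(C,M)=0$ for every $A$-module $M$.

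Lemma 2.1 now gives

$$
\operatorname{Ext}^2_A(B\otimes A,M)=H^2(F,M)=0
$$

for every $A$-module $M$. This proves Step 3.

Step 1 with $Y=X$ now yields (2).

### (2)⇒(3)

This is a variant of the Raynaud–Gruson descent argument. Let $T$ be as in (3). For every module $G$, the map $T\otimes G\to\prod_{\mathfrak m\in X}(T\otimes G)_{\mathfrak m}$ is injective and factors through $T\otimes G\otimes A$. Hence $T\to T\otimes A$ is a pure monomorphism.

By (2), $F\otimes A$ has an $A$-linear homotopy $h$ with $h_0d_1+d_2h_1=\mathrm{id}$ on $F_1\otimes A$. Choose an $h$-invariant filtration with countable successive differences. By Lemma 2.1, it suffices to prove that $H^1(C,T)=0$ for each successive quotient $C$. The complex $C\otimes A$ inherits the homotopy.

List the bases of $C_1$ and $C_0$ as $x_1,x_2,\dots$ and $y_1,y_2,\dots$, padding finite lists with zeros. Choose $0=m(0)<m(1)<\cdots$ such that $h_0(y_1),\dots,h_0(y_n)$ lie in the $A$-span of $x_1,\dots,x_{m(n)}$.

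Let $\varphi_0:C_1\to T$ be a cocycle. Suppose inductively that $\varphi_n$ is a cocycle vanishing on $x_j$ for $j\le m(n)$. The map $(\varphi_n\otimes A)h_0$ kills $y_1,\dots,y_n$, and its composite with $d_1$ is $\varphi_n\otimes A$. By purity there is $\psi_n:C_0\to T$ satisfying the finitely many equations

$$
\psi_n(y_i)=0\quad(i\le n),\qquad\psi_nd_1(x_j)=\varphi_n(x_j)\quad(j\le m(n+1)).
$$

Put $\varphi_{n+1}=\varphi_n-\psi_nd_1$, and continue.

The sum $\psi=\sum_n\psi_n$ is finite on each element of $C_0$, and $\psi d_1=\varphi_0$. This proves (3).

Finally, when $X$ is the set of all maximal ideals, (3) says that $B$ is projective. ∎

## 5. Proof of Theorem A

**Necessity.** Suppose all $\mathcal T$-Baer modules are projective. Let $S\notin\mathcal T$ be simple. Then $\operatorname{Hom}(S,T)=0$ for all $T\in\mathcal T$. By stability, $\Sigma T\in\mathcal T$. The group $\operatorname{Ext}^1(S,T)$ is a quotient of $\operatorname{Hom}(S,\Sigma T)$, so it vanishes. Hence $S$ is projective, and $S\cong Re_S$ for an idempotent $e_S$.

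Let $J=\bigoplus_SRe_S\subseteq R$, with one summand for each isomorphism class of such $S$. Since $\operatorname{Hom}(J,T)=0$ for all $T\in\mathcal T$, the module $R/J$ is $\mathcal T$-Baer, and so projective. Thus $J$ is finitely generated, and the sum is finite.

**Sufficiency.** The exceptional simple modules split off from $R$ as a finite product of fields, over which all modules are projective. The members of $\mathcal T$ are modules over the complementary factor, and the hypotheses pass to that factor. So we may assume that $\mathcal T$ contains every simple module.

Then $\mathcal T$ contains all submodules of direct sums of the modules $E(R/\mathfrak m)$. Let $B$ be $\mathcal T$-Baer.

In case (a), $\mathcal T$ contains all direct sums of artinian modules, so $B$ is projective by Theorem B.

In cases (b) and (c), $\mathcal T$ is separating by Lemma 3.1. Since $\Sigma\mathcal T\subseteq\mathcal T$, we have $\operatorname{Ext}^i(B,T)=0$ for all $i\ge1$ and $T\in\mathcal T$. By Corollary 2.3, it remains to see that $\operatorname{pd}B<\infty$.

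* In case (b), $\operatorname{Ext}^{n+1}(B,M)\cong\operatorname{Ext}^1(B,\Sigma^nM)=0$ for all $M$.
* In case (c), $B$ is flat by Lemma 3.2. ∎

**Remark.** Stability cannot be omitted. Let $R$ be a countable valuation domain with maximal ideal $\mathfrak m=\mathfrak m^2\ne0$. The modules killed by $\mathfrak m$ form a hereditary torsion class containing the only simple module, and (c) holds. The quotient field is Baer for this class but is not projective.

## 6. Classical torsion: proof of Theorem C

**Part (1), $R$ noetherian.** The torsion modules form a stable hereditary torsion class. The simple module $R/\mathfrak m$ is not torsion exactly when $\mathfrak m$ consists of zero-divisors. Such maximal ideals are associated primes of $R$, so they are finite in number. Also, $R/\mathfrak m$ is projective exactly when $\mathfrak m$ is a direct summand. Apply Theorem A(a).

**Part (1), $Q$ perfect.** The ring $Q$ is a finite product of local rings with T-nilpotent maximal ideals [Ba]. Consequently, the primes of $R$ consisting of zero-divisors are exactly the minimal primes. They are finite in number, and their union is the set of zero-divisors. The nilradical $N$ of $R$ is T-nilpotent, so $NM=M$ implies $M=0$ for every module $M$ [Ba].

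Suppose all Baer modules are projective, and let $\mathfrak m$ be a maximal ideal consisting of zero-divisors. Then $\mathfrak m$ is one of the finitely many minimal primes, so it is an isolated closed point of $\operatorname{Spec}R$. Thus $R=R_{\mathfrak m}\times R'$. Regular elements are units in $R_{\mathfrak m}$, so every torsion module is an $R'$-module. Hence $R/\mathfrak m$ is Baer, and therefore projective.

For the converse, split off finitely many fields, so that every maximal ideal contains a regular element. The ring $\bar R=R/N$ is reduced with finitely many minimal primes. Its regular elements are the images of those of $R$. Its torsion modules are its singular modules and form its Goldie torsion class. All its simple modules are torsion.

Let $B$ be a Baer $R$-module. For every $\bar R$-module $T$ there is an exact change-of-rings sequence

$$
0\to\operatorname{Ext}^1_{\bar R}(B/NB,T)\to\operatorname{Ext}^1_R(B,T)\to\operatorname{Hom}_{\bar R}(\operatorname{Tor}^R_1(B,\bar R),T)\to\operatorname{Ext}^2_{\bar R}(B/NB,T).
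$$

It shows that $B/NB$ is Baer over $\bar R$, hence projective by Theorem A(b). So the last term vanishes. Taking for $T$ the torsion modules $E_{\bar R}(R/\mathfrak m)$, we get $\operatorname{Tor}^R_1(B,\bar R)=0$.

After adding a free module to $B$, we may assume that $B/NB$ is free. Lift a basis to a map $P\to B$ with $P$ free. Its cokernel $C$ satisfies $C=NC$, so $C=0$. Its kernel $K$ satisfies $K/NK\cong\operatorname{Tor}_1^R(B,\bar R)=0$, so $K=0$. Thus $B$ is projective.

**Part (2).** Condition (PE) says that $\bigcap_{s\text{ regular}}sG=0$ for every finitely presented $G$. So the torsion modules form a separating class. By Corollary 2.3, it suffices to show that a Baer module $B$ has projective dimension at most one.

Let $M$ be any module. Put $E=E(M)$ and $D=E/M$, and let $tD$ be the torsion submodule of $D$. The module $D/tD$ is torsion-free and divisible, so it is a $Q$-module.

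Evaluation at $1$ maps the injective $Q$-module $\operatorname{Hom}_R(Q,E)$ onto $E$, and hence onto $D/tD$. This last map is $Q$-linear. Since $Q$ is hereditary, $D/tD$ is injective over $Q$. Since $Q$ is flat over $R$, it is also injective over $R$.

As $\operatorname{Ext}^1(B,tD)=0$, we conclude that $\operatorname{Ext}^2(B,M)\cong\operatorname{Ext}^1(B,D)=0$. ∎

**Example 6.1.** *There is a commutative ring of cardinality $\aleph_1$ that satisfies (RC) and (PE) and has a cyclic Baer module that is not projective.*

Let $\Omega=[0,\omega_1]$ with the order topology, let $I$ be its set of isolated points, and let $k$ be a countable field. Let $R$ be the ring of functions $I\to k[t]$ that agree, outside a finite set, with a locally constant function $\Omega\to k$. Then $|R|=\aleph_1$.

Write $\delta_i$ for the characteristic function of $i\in I$, and $e_\alpha$ for that of $I\cap[0,\alpha]$, where $\alpha<\omega_1$. The regular elements of $R$ are the functions without zeros. Any finite subset of $R$ lies in a subring $R_0\cong k[t]^r\times k^l$, given by a partition of $\Omega$ into $r$ isolated points and $l$ nonempty clopen sets.

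*(RC) holds.* Let $J$ be generated by finitely many elements of some $R_0$. Let $e$ be the sum of the identities of those factors of $R_0$ on which all the generators vanish. Then $J\cap eR=0$, and $J\oplus eR$ contains a function without zeros.

*(PE) holds.* A finite linear system over $R_0$ that is unsolvable in $R$ is unsolvable in some factor of $R_0$. It is therefore unsolvable in $k[t]$ after evaluation at some $i\in I$. So if $G$ is finitely presented and $0\neq g\in G$, then $\delta_ig\ne0$ for some $i$. Since $\delta_iG$ is finitely generated over $k[t]$, there is $0\ne p\in k[t]$ with $\delta_ig\notin p\,\delta_iG$. Then $g\notin sG$ for the regular element $s=1-\delta_i+p\delta_i$.

*The Baer module.* The ideal $\mathfrak m=\bigcup_\alpha e_\alpha R$ is not finitely generated, so $R/\mathfrak m$ is not projective.

Let $T$ be torsion. For each regular $s$, the ideal $sR$ contains $1-\sum_{i\in I_0}\delta_i$ for some finite $I_0\subseteq I$. Hence $T=\bigoplus_i\delta_iT$.

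Given $\varphi:\mathfrak m\to T$, put $u_i=\varphi(\delta_i)$. For $i\le\alpha$ we have $u_i=\delta_i\varphi(e_\alpha)$, so only finitely many $u_i$ with $i\le\alpha$ are nonzero. Every countable subset of $\omega_1$ is bounded, so only finitely many $u_i$ are nonzero altogether. Comparing components gives $\varphi(f)=f\sum_iu_i$ for all $f\in\mathfrak m$. Thus $\varphi$ extends to $R$, and $\operatorname{Ext}^1(R/\mathfrak m,T)=0$.

## 7. Noncommutative rings: proof of Theorem D

The rings in Theorem D are prime Goldie rings, so their torsion modules are their singular modules [MR]. Every $\Sigma M$ is singular, so Baer modules have projective dimension at most one. By Corollary 2.3, it suffices to show that the singular modules form a separating class.

If $rR$ is an essential right ideal, then $R/rR$ is singular, and $R/rR\otimes_RG=G/rG$. So it is enough to prove the following statement.

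> **(∗)** If $G$ is a finitely generated left module and $0\ne g\in G$, there is $r\in R$ with $rR$ essential and $g\notin rG$.

We may assume that $R$ is not simple artinian, since otherwise every module is projective. We use [ABH, Lemma 3.2]: if $C$ is a commutative domain that is not a field and $H$ is a finitely generated $C$-module, then

$$
\bigcap_{0\ne z\in C}zH=0. \tag{7.1}
$$

**(1) Prime PI rings.** The centre $C$ of $R$ is a domain. By Posner's theorem it is not a field. By a theorem of Formanek, $R$ embeds as a $C$-module in some $C^d$ with $d$ finite [Fo]; see also [MR, §13.6].

Let $K$ be the quotient field of $C$. Let $L\subseteq R$ be the $C$-span of a $K$-basis of $KR$ chosen in $R$. A $K$-linear projection $K^d\to KR$ maps $C^d$ onto a finitely generated $C$-module containing $R$. Clearing denominators gives $0\ne c\in C$ with $cR\subseteq L$.

Let $g_1,\dots,g_l$ generate $G$, and put $H=\sum_iLg_i$. Then $H$ is finitely generated over $C$, and $cG\subseteq H$. If $g\in zG$ for all nonzero $z\in C$, then $g\in zcG\subseteq zH$ for all such $z$. This contradicts (7.1).

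So $g\notin zG$ for some nonzero $z\in C$. The ideal $zR$ is a nonzero two-sided ideal of a prime ring, hence essential as a right ideal. This proves (∗).

**(2) Filtered algebras.** The ring $R$ is noetherian. It has no nonzero finite-dimensional right ideal. Indeed, such an ideal would be a faithful module, making $R$ finite-dimensional and hence simple artinian. In particular, $R$ is infinite-dimensional.

Put $H=G\oplus R$. Choose finitely many generators $h_i$ of this left module, and filter it by $H_n=\sum_iR_nh_i$. Each $H_n$ is finite-dimensional. The module $M=\operatorname{gr}H$ is finitely generated over $S=\operatorname{gr}R$.

Let $M'$ be the largest submodule of $M$ killed by a power of the irrelevant ideal $S_+$. It is graded and finite-dimensional, and $S_+$ is not an associated prime of the nonzero module $M/M'$. By homogeneous prime avoidance, there are $d\ge1$ and $a\in R_d$ whose class in $S_d$ acts injectively on $M/M'$.

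Choose $n$ such that $g\in H_n$ and $M'$ lies in degrees at most $n$. If $y\in H$ has degree greater than $n$, then $\deg(ay)=\deg y+d$. Consequently, for every nonzero polynomial $p\in k[t]$,

$$
p(a)y\in H_n\ \Longrightarrow\ y\in H_n. \tag{7.2}
$$

Apply (7.2) to the summand $R$ of $H$. It shows that the right ideal $\{y\in R:p(a)y=0\}$ is finite-dimensional, hence zero. So $p(a)R\cong R$ as right modules. Since $R$ has finite uniform dimension, $p(a)R$ is essential.

Suppose $g\in p(a)G$ for all $p\ne0$. By (7.2), $g\in p(a)H_n\subseteq p(a)\,k[a]H_n$ for all $p\neq0$. But $k[a]H_n$ is a finitely generated $k[t]$-module, so this contradicts (7.1). This proves (∗). ∎

**Remark.** Theorem D does not extend to all noetherian domains. Cozzens [Co] constructed a simple principal ideal domain, not a division ring, whose simple modules are injective. Its torsion modules are semisimple and injective, so every module over it is Baer.
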